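\documentclass[oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Kad}{K_{ad}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\bo}{\partial\Omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On Complete Sets of Measurements with $d+1$ Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct illuminations $\phi_1,\dots,\phi_{d+1}$, without using the coefficients, such that the solutions to
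\[
\left\{\begin{array}{ll}
-\div(a\nabla u^{i})-k\,q\,u^{i}=0 & \text{in }\Omega\subseteq\R^d,\\
u^{i}=\phi_{i} & \text{on }\bo,
\end{array}\right.
\]
satisfy the non-zero and Jacobian constraints of hybrid imaging at every point of $\Ob$, for one of $d+1$ frequencies $k$ taken in a prescribed interval. The illuminations are small random perturbations of $1,x_1,\dots,x_d$. They succeed with probability one in every dimension $d\ge2$ and for all coefficients of class $C^2$; for $d\ge3$, earlier results of this type required $a$ to be close to a constant. We also show that for H\"older $a$ and bounded $q$, whenever finitely many frequencies suffice in an interior subdomain, almost any $d+1$ do. This was known for real analytic coefficients. Two counterexamples show that $d+1$ cannot be replaced by $d$, and that for $d\ge3$ no fixed finite family of illuminations of the ball works for all coefficients.
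\end{abstract}

\maketitle

\section{Introduction}

In a bounded domain $\Omega\subseteq\R^d$, $d\ge2$, we study the Dirichlet problem
\begin{equation}\label{eq:helm}
\left\{\begin{array}{ll}
-\div(a\nabla u_k^{\phi})-k\,q\,u_k^{\phi}=0 & \text{in }\Omega,\\
u_k^{\phi}=\phi & \text{on }\bo,
\end{array}\right.
\end{equation}
with $a$ symmetric and positive definite and $q$ positive. The frequency $k$ may be chosen in an interval $\Kad=[K_{\min},K_{\max}]$, $K_{\min}<K_{\max}$, outside the Dirichlet spectrum $\Sigma$.

Given real illuminations $\phi_1,\dots,\phi_{d+1}$, write $u_k^i=u_k^{\phi_i}$ and
\begin{equation}\label{eq:theta}
\theta^1_k=u_k^1,\qquad
\theta^2_k=\det\begin{bmatrix}\nabla u_k^2&\cdots&\nabla u_k^{d+1}\end{bmatrix},\qquad
\theta^3_k=\det\begin{bmatrix}u_k^1&\cdots&u_k^{d+1}\\ \nabla u_k^1&\cdots&\nabla u_k^{d+1}\end{bmatrix}.
\end{equation}
Reconstruction methods in hybrid imaging need these quantities to be non-zero. Since $a$ and $q$ are the unknowns, the measurements have to be selected without knowing them.

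Alberti \cite{A13} proposed to keep the illuminations fixed and to use a finite set of frequencies $K\subseteq\Kad\setminus\Sigma$. The set $K\times\{\phi_i\}$ is called complete if at each point some $k\in K$ makes all the quantities \eqref{eq:theta} non-zero. He proved that $1,x_1,\dots,x_d$ give a complete set for some finite $K$ in two cases: when $d=2$ and $\Omega$ is convex, and when $d=3$ and $a$ is close to a constant matrix. The constraints are verified at $k=0$ and carried to $\Kad$ by analytic continuation.

Later work has addressed two questions. The first is the size of $K$. An a priori bound, possibly large, is given in \cite{A15}. For real analytic coefficients, Alberti and Capdeboscq \cite{AC16} proved that an open and dense set of $(d+1)$-tuples works in any $\Omega'\Subset\Omega$, provided that the constraints hold at $k=0$. They left the non-analytic case open.

The second question is whether $a$ has to be close to a constant when $d\ge3$. For general $a$ the Jacobian may vanish at $k=0$ \cite{BMN04,Cap15,ABD17}, so the continuation argument has no starting point. The weaker constraint $\nabla u_k^\phi\neq0$ was obtained in \cite{A16} for generic $\phi$, assuming $a\in C^2$, $q\in C^1$ and simple spectrum; the Jacobian is stated there as an open problem. At a fixed frequency one can use more illuminations instead. The gradients of $2d$ generic solutions have maximal rank \cite{AC22}, and random illuminations enforce the constraints with a probability that tends to one as their number grows \cite{A22}.

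We answer both questions. Our main result, Theorem~\ref{thm:main}, states that for arbitrary $C^2$ coefficients an explicit random perturbation of $1,x_1,\dots,x_d$ and almost any $d+1$ frequencies give, almost surely, a complete set up to the boundary. There is no assumption of smallness, convexity, analyticity or simplicity of the spectrum. Theorem~\ref{thm:number} gives the bound $d+1$ in the interior under the regularity assumptions of \cite{A13}. We also show that this bound is optimal, and that the random choice cannot be replaced by a fixed one. Theorem~\ref{thm:main} does ask for more regularity than \cite{A13}, and we do not know whether it holds for H\"older $a$ and bounded $q$.

The main idea is to show that one illumination can prescribe the value and the gradient of $u_k^\phi$ at a point $x$ for many frequencies at once. If this fails, there is a wave emitted from $x$ whose boundary flux stays in a finite-dimensional space. Tataru's unique continuation theorem \cite{Tat95} then forces the travel time from $x$ to be locally constant on $\bo$, which can happen for only finitely many $x$. At the other points a dimension count applies. Reading travel times from Tataru's theorem is a standard device of the boundary control method \cite{KKL01}. A rigidity phenomenon of a similar flavour, for stationary critical points of the heat flow, is due to Magnanini and Sakaguchi \cite{MS97}.

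Section~\ref{sec:results} contains the statements. Section~\ref{sec:helm} collects the regularity properties of \eqref{eq:helm}, and Section~\ref{sec:control} treats the simultaneous control at several frequencies. Complete sets are constructed in Section~\ref{sec:complete}, and the counterexamples in Section~\ref{sec:counter}.

We write $L=-\div(a\nabla\,\cdot\,)$ and $J_xv=(v(x),\nabla v(x))$. The outer unit normal to $\bo$ is $\nu$, and $\dim_H$ is the Hausdorff dimension. Domains are connected.

\section{Main Results}\label{sec:results}

Let $d\ge2$ and $\alpha\in(0,1)$. We use two sets of assumptions, the first of which is that of \cite{A13}.
\begin{itemize}
\item[(H1)] $\Omega$ is a bounded $C^{1,\alpha}$ domain, $a\in C^{0,\alpha}(\Ob;\R^{d\times d})$ is symmetric and positive definite in $\Ob$, and $q\in L^\infty(\Omega)$ is bounded below by a positive constant.
\item[(H2)] In addition, $\Omega$ is of class $C^{2,\alpha}$ and $a$ and $q$ are of class $C^2(\Ob)$.
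\end{itemize}
An \emph{illumination} is the trace of a real function in $C^{1,\alpha}(\Ob)$.

\begin{defn}[{\cite[Definition 2.1]{A13}}]\label{def:complete}
Let $K\subseteq\Kad\setminus\Sigma$ be finite. The set $K\times\{\phi_1,\dots,\phi_{d+1}\}$ is \emph{complete} in $\Omega'\subseteq\Omega$ if there is $c>0$ such that for each $x\in\Omega'$ some $k\in K$ satisfies
\[
|\theta_k^1(x)|\ge c,\qquad|\theta_k^2(x)|\ge c,\qquad|\theta_k^3(x)|\ge c.
\]
\end{defn}

Put $\theta_k=\theta_k^1\theta_k^2\theta_k^3$. The three factors are continuous in $\Ob$, so completeness means that the functions $\theta_k$, $k\in K$, have no common zero in $\overline{\Omega'}$. For given illuminations, the unsuitable choices of $N$ frequencies form the set
\[
\mathcal B_N(\Omega')=\bigl\{(k_1,\dots,k_N)\in(\Kad\setminus\Sigma)^N:\{k_1,\dots,k_N\}\times\{\phi_i\}\text{ is not complete in }\Omega'\bigr\},
\]
which is relatively closed by the compactness of $\overline{\Omega'}$. If $\dim_H\mathcal B_N(\Omega')<N$, the suitable choices form an open and dense subset of $\Kad^N$ of full measure. We then say that \emph{almost any} $N$ frequencies give a complete set in $\Omega'$.

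\subsection{Complete Sets for General Coefficients}

Let $M=\max_{\Ob}(|x_1|+\dots+|x_d|)$ and fix any $0<\epsilon<e^{-M}/d$. Let $\xi=(\xi_{i\mu})$, $i=1,\dots,d$, $\mu\in\N^d$, be independent random variables, uniformly distributed in $[-1,1]$; here $0\in\N$. Define
\begin{equation}\label{eq:random}
\phi_1=1,\qquad\phi_{i+1}(x)=x_i+\epsilon\sum_{\mu\in\N^d}\xi_{i\mu}\frac{x^\mu}{\mu!},\quad i=1,\dots,d.
\end{equation}
This definition involves neither $a$, nor $q$, nor $\Kad$.

\begin{thm}\label{thm:main}
Assume \textup{(H2)}. For almost every $\xi$, the illuminations \eqref{eq:random} satisfy
\[
\dim_H\mathcal B_{d+1}(\Omega)\le d
\]
for every interval $\Kad$. In particular, almost any $d+1$ frequencies give a complete set in $\Omega$.
\end{thm}

Thus the reconstruction formulae for microwave imaging by ultrasound deformation of \cite[Section 2.2]{A13} can be used in three dimensions, with four frequencies, for $C^2$ coefficients of any contrast. The constant in Definition~\ref{def:complete} can be fixed beforehand if a small probability of failure is accepted.

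\begin{cor}\label{cor:uniform}
Fix $\Omega$, $\epsilon$, $\Kad$ and a family $\mathcal A$ of pairs $(a,q)$ which satisfy \textup{(H2)}, compact in $C^2(\Ob)$. Draw $k_1,\dots,k_{d+1}$ uniformly in $\Kad$, independently of each other and of $\xi$. For every $\eta>0$ there is $c>0$ such that, for each $(a,q)\in\mathcal A$, the set $\{k_l\}\times\{\phi_i\}$ is complete in $\Omega$ with constant $c$ with probability at least $1-\eta$.
\end{cor}

\subsection{The Number of Frequencies for Rough Coefficients}

The next result holds for arbitrary illuminations.

\begin{thm}\label{thm:number}
Assume \textup{(H1)} and take $\Omega'\subseteq\Omega$. Suppose that
\begin{equation}\label{eq:nontrivial}
\text{for every }x\in\overline{\Omega'}\text{ there is }k\in\C\setminus\Sigma\text{ with }\theta_k(x)\neq0.
\end{equation}
Then for every $N$ we have $\dim_H\mathcal B_N(\Omega')\le d$ if $\Omega'\Subset\Omega$, and $\dim_H\mathcal B_N(\Omega')\le\max\{d,(d-1)/\alpha\}$ in general.
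\end{thm}

By \cite[Theorems 2.2 and 2.3]{A13}, under (H1) the illuminations $1,x_1,\dots,x_d$ and some finite $K$ form a complete set in $\Omega$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d=2$, $\Omega$ is convex and $C^2$, and $a$ is Lipschitz;
\item[(ii)] $d=3$ and $a$ is sufficiently close in $C^{0,\alpha}(\Ob)$ to a given constant symmetric positive definite matrix.
\end{enumerate}
In particular \eqref{eq:nontrivial} holds, and these two theorems improve as follows.

\begin{cor}
Take the illuminations $1,x_1,\dots,x_d$. In case \textup{(i)}, almost any three frequencies give a complete set in $\Omega$. In case \textup{(ii)}, almost any four frequencies give a complete set in any given $\Omega'\Subset\Omega$, and in $\Omega$ if $\alpha>1/2$. If $\alpha\le1/2$, almost any $\lfloor2/\alpha\rfloor+1$ frequencies give a complete set in $\Omega$.
\end{cor}

\subsection{Optimality}

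The number $d+1$ cannot be lowered, even for constant coefficients. This was expected in \cite{AC16} on numerical and heuristic grounds.

\begin{prop}\label{prop:dfail}
Let $d\ge2$, $a=I$, $q=1$ and $\phi_1=1$. There exist a smooth convex domain $\Omega$ and an interval $\Kad\subseteq(0,\infty)\setminus\Sigma$ such that, for all $k_1,\dots,k_d\in\Kad$, the functions $u^1_{k_1},\dots,u^1_{k_d}$ have a common zero in $\Omega$.
\end{prop}

The null set in Theorem~\ref{thm:main} depends on the coefficients, and this is unavoidable.

\begin{prop}\label{prop:nouniversal}
Let $d\ge3$ and $\Omega=B(0,1)$. For any illuminations $\phi_1,\dots,\phi_m$ there exist a tensor $a$ and a function $q$, of class $C^\infty(\Ob)$ and satisfying \textup{(H2)}, such that
\[
\nabla u_k^{\phi_i}(0)=0,\qquad i=1,\dots,m,\quad k\in\C\setminus\Sigma.
\]
\end{prop}

In particular, the smallness assumption in case (ii) cannot simply be dropped while keeping the illuminations $1,x_1,x_2,x_3$.

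\section{The Helmholtz Equation}\label{sec:helm}

\subsection{Regularity and Analyticity}

Under (H1), $\Sigma$ is a sequence of positive numbers tending to infinity. For $k\in\C\setminus\Sigma$ the map $\phi\mapsto u_k^\phi$ is bounded from $C^{1,\alpha}(\Ob)$ to $C^1(\Ob;\C)$, and $k\mapsto u_k^\phi\in C^1(\Ob;\C)$ is holomorphic \cite[Propositions 3.3 and 3.5]{A13}. Moreover, $u_k^\phi$ is bounded in $C^{1,\alpha}(\Ob;\C)$, locally uniformly in $k$ \cite[Theorems 8.33 and 8.34]{GT}.

Under (H2), if $k<0$ and $\phi\in C^\infty(\R^d)$, then $u_k^\phi\in C^2(\Ob)$ \cite[Theorem 6.14]{GT}. By the maximum principle, $|u_k^\phi|\le\max_{\bo}|\phi|$, and $u_k^\phi>0$ in $\Ob$ when $\phi=1$.

Under (H1) alone, the solutions gain regularity in harmonic coordinates. This is a classical idea in Riemannian geometry \cite{DK81}. For us it matters that the coordinates do not depend on $k$.

\begin{lem}\label{lem:harmonic}
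Assume \textup{(H1)} and take $x_0\in\Omega$. There is a $C^1$ diffeomorphism $Y$ from a neighbourhood of $x_0$ onto a ball $B$ such that, for every illumination $\phi$ and every $\beta\in(0,1)$, the function $u_k^\phi\circ Y^{-1}$ is bounded in $C^{1,\beta}(\overline B;\C)$, locally uniformly in $k\in\C\setminus\Sigma$.
\end{lem}

\begin{proof}
For small $r$ put $a_r(z)=a(x_0+rz)$ and solve $\div(a_r\nabla Y^j_r)=0$ in the unit ball, with $Y_r^j=z_j$ on its boundary. Then
\[
\div\bigl(a_r\nabla(Y_r^j-z_j)\bigr)=\div\bigl((a(x_0)-a_r)e_j\bigr),\qquad\|a(x_0)-a_r\|_{C^{0,\alpha}}=O(r^\alpha),
\]
so $Y_r$ tends to the identity in $C^{1,\alpha}$ as $r\to0$ \cite[Theorems 8.16, 8.33 and 8.34]{GT}. Scaling back, we find a $C^{1,\alpha}$ diffeomorphism $Y$ near $x_0$ with $LY^j=0$ for all $j$. Let $B\Subset B'$ be balls centred at $Y(x_0)$ and compactly contained in the image of $Y$.

The function $\tilde u=u_k^\phi\circ Y^{-1}$ solves $-\div(\tilde a\nabla\tilde u)=k\tilde q\tilde u$, where
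\begin{equation}\label{eq:push}
\tilde a\circ Y=\frac{DY\,a\,DY^T}{|\det DY|},\qquad\tilde q\circ Y=\frac q{|\det DY|}.
\end{equation}
The tensor $\tilde a$ is H\"older continuous. Its columns are divergence free, because $LY^j=0$. Hence $\div(\tilde a\nabla v)=\tilde a:D^2v$ for $v\in W^{2,p}(B')$, $2\le p<\infty$. Take $\chi\in C_c^\infty(B')$ equal to $1$ in $B$. Then
\[
-\div(\tilde a\nabla(\chi\tilde u))=k\tilde q\chi\tilde u-2\tilde a\nabla\chi\cdot\nabla\tilde u-\tilde u\,\tilde a:D^2\chi=:f,
\]
and $f$ is bounded in $L^\infty$, locally uniformly in $k$. By \cite[Theorem 9.15 and Lemma 9.17]{GT} there is $v\in W^{2,p}\cap W^{1,p}_0(B')$ with $-\tilde a:D^2v=f$ and $\|v\|_{W^{2,p}}\le C\|f\|_{L^p}$. Both $v$ and $\chi\tilde u$ are weak solutions of the same Dirichlet problem in divergence form, so they coincide. Taking $p$ large gives the result.
\end{proof}

\subsection{Singular Solutions}

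We shall need the Green function and its first derivatives at $k=-s^2$, with polynomial bounds in $s$. For a fixed $x\in\Omega$ and small $\delta>0$, put $\Omega_\delta=\Omega\setminus\overline{B(x,\delta)}$.

\begin{lem}\label{lem:green}
Assume \textup{(H2)} and take $x\in\Omega$. There exist $m\in\N$ and functions $G_s\colon\Omega\to\C^{d+1}$, $\Re s>1$, with the following properties.
\begin{enumerate}
\item[(a)] The map $s\mapsto G_s$ is holomorphic and $O(|s|^m)$ in $L^1(\Omega)$ and in each $H^2(\Omega_\delta)$.
\item[(b)] $G_s=0$ on $\bo$, and $\int_\Omega G_s\,(L+s^2q)v\,dy=J_xv$ for all $v\in C^2(\Ob)$ vanishing on $\bo$.
\item[(c)] $J_xu^\phi_{-s^2}=-\int_{\bo}\phi\;a\nabla G_s\cdot\nu\,d\sigma$ for every polynomial $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $A=q^{-1}L$ is an isomorphism from $W^{2,p}\cap W_0^{1,p}(\Omega)$ onto $L^p(\Omega)$ for $1<p<\infty$ \cite[Theorem 9.15]{GT}. Fix $p>d$. Then $J_x$ is bounded on $W^{2,p}$, so there is $g_0\in L^{p'}(\Omega;\R^{d+1})$ with $\int g_0\,Lv=J_xv$ for all $v\in W^{2,p}\cap W_0^{1,p}$. By the same duality, $g_0$ is the weak limit in $L^{p'}$ of the solutions to the homogeneous Dirichlet problems whose sources are mollifications of the distribution $J_x$. Local estimates up to the boundary \cite[Theorems 9.11 and 9.13]{GT} show that these solutions are eventually bounded in $H^2(\Omega_\delta)$. Hence $g_0$ belongs to every $H^2(\Omega_\delta)$ and vanishes on $\bo$.

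By local regularity and induction, the same is true of $g_n=A^{-n}g_0$. By the Sobolev embedding, $g_{N-1}\in L^2(\Omega)$ for some $N$. Define
\[
G_s=\sum_{n=0}^{N-1}(-s^2)^ng_n+(-s^2)^N(A+s^2)^{-1}g_{N-1}.
\]
When $A+s^2$ is applied the sum telescopes, which gives (b). The operator $A$ is self-adjoint and positive in $L^2(q\,dy)$, and $|\lambda+s^2|=|s+i\sqrt\lambda|\,|s-i\sqrt\lambda|\ge1$ for $\lambda\ge0$. Thus $(A+s^2)^{-1}$ is $O(1)$ in $L^2$ and $O(|s|^2)$ from $L^2$ to $H^2$, which gives (a).

For real $s$, (c) follows from (b) and Green's formula by taking $v=u^\phi_{-s^2}-\tilde\phi$, where $\tilde\phi$ is smooth, equals $\phi$ near $\bo$ and vanishes near $x$. It extends to complex $s$ by analyticity.
\end{proof}

\section{Boundary Control at Several Frequencies}\label{sec:control}

Throughout this section we assume (H2). Let $X$ be the space of restrictions to $\bo$ of real polynomials, and let $\nabla_T$ be the tangential gradient. Our aim is the following statement. The negative frequencies in it are only auxiliary, and need not belong to $\Kad$.

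\begin{prop}\label{prop:control}
There is a finite set $E\subseteq\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] If $x\in\Omega\setminus E$ and $N\ge1$, or if $x\in E$ and $N=1$, there exist $k_1,\dots,k_N<0$ such that the map
\[
\phi\in X\longmapsto\bigl(J_xu^\phi_{k_1},\dots,J_xu^\phi_{k_N}\bigr)\in(\R^{d+1})^N
\]
is onto.
\item[(b)] If $x\in\bo$ and $N\ge1$, there exist $k_1,\dots,k_N<0$ such that the map
\[
\phi\in X\longmapsto\bigl(\phi(x),\nabla_T\phi(x),\partial_\nu u^\phi_{k_1}(x),\dots,\partial_\nu u^\phi_{k_N}(x)\bigr)\in\R\times T_x\bo\times\R^N
\]
is onto.
\end{enumerate}
\end{prop}

\begin{rem}
The set $E$ need not be empty. If $\Omega=B(0,1)$, $a=I$ and $q=1$, then for all $k$ the vector $J_0u_k^\phi$ depends only on the spherical harmonics of $\phi$ of degree at most one.
\end{rem}

\subsection{Preliminaries on Travel Times}

Extend $a$ and $q$ to $C^2$ functions near $\Ob$, and measure lengths in the Riemannian metric
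\[
|v|_y^2=q(y)\,a(y)^{-1}v\cdot v.
\]
For $y,z\in\Ob$, let $\rho(y,z)$ be the infimum of the lengths of the Lipschitz curves from $y$ to $z$ in $\Ob$. This distance is equivalent to the Euclidean one. Since $\bo$ is $C^2$ and $d\ge2$, the infimum is unchanged if the curves, apart from their endpoints, are required to lie in $\Omega$ and to avoid a given point.

The associated wave equation is
\begin{equation}\label{eq:wave}
q\,\partial_t^2w+Lw=0.
\end{equation}
We use the following case of Tataru's theorem on unique continuation across non-characteristic hypersurfaces. That theorem holds for time-independent coefficients which are $C^1$ in the principal part and continuous in the lower order terms; see also \cite[Section 1]{BKL16}.

\begin{thm}[\cite{Tat95}]\label{thm:tataru}
Let $\psi$ be smooth near $y_0$, with $a\nabla\psi\cdot\nabla\psi>q$ at $y_0$. Let $w$ be an $H^1$ solution to \eqref{eq:wave} in a neighbourhood of $(\psi(y_0),y_0)$ which vanishes for $t<\psi(y)$. Then $w=0$ near $(\psi(y_0),y_0)$.
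\end{thm}

The next lemma is a variant of the usual global form of this result \cite{KKL01}.

\begin{lem}\label{lem:arrival}
Let $O$ be an open set where the coefficients are defined, and let $t_1\in\R$. Suppose that $w\in H^1_{loc}((-\infty,t_1)\times O)$ solves \eqref{eq:wave} and vanishes for $t<0$. Define
\[
T(y)=\min\bigl(\{t<t_1:(t,y)\in\supp w\}\cup\{t_1\}\bigr),\qquad y\in O.
\]
Then $|T(y)-T(z)|$ is at most the length of any Lipschitz curve from $y$ to $z$ in $O$.
\end{lem}

\begin{proof}
The function $T$ is bounded and lower semicontinuous. Suppose that $\psi$ is smooth, $\psi\le T$ near $y$ and $\psi(y)=T(y)$. We claim that
\begin{equation}\label{eq:sub}
a\nabla\psi\cdot\nabla\psi\le q\quad\text{at }y.
\end{equation}
If $T(y)<t_1$, then $(T(y),y)\in\supp w$ and \eqref{eq:sub} follows from Theorem~\ref{thm:tataru}. If $T(y)=t_1$, then $\psi$ has a local maximum at $y$ and $\nabla\psi(y)=0$.

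Fix $y_0\in O$ and $\kappa>1$, and write $\|\cdot\|=|\cdot|_{y_0}$. For small $r$, let $h$ be a smooth function on $[0,3r)$ with $h(\tau)=\kappa\tau$ on $[0,2r]$, $h'\ge\kappa$, and $h(\tau)\to\infty$ as $\tau\to3r$. If $\|y_1-y_0\|<r$, the function $T(y)+h(\|y-y_1\|)$ attains its minimum in $\{\|y-y_1\|<3r\}$.

Suppose that a minimum point is different from $y_1$. A function $\psi=\mathrm{const}-h(\|\cdot-y_1\|)$ then touches $T$ from below there, and $a(y_0)\nabla\psi\cdot\nabla\psi\ge\kappa^2q(y_0)$. If $r$ is small, this contradicts \eqref{eq:sub} by the continuity of $a/q$. So the minimum is at $y_1$, and
\[
T(y_1)\le T(y_2)+\kappa\|y_2-y_1\|\qquad\text{if }\|y_1-y_0\|<r\text{ and }\|y_2-y_0\|<r.
\]
As $y_0$ and $\kappa$ are arbitrary, $T$ is locally Lipschitz and $|(T\circ\gamma)'|\le|\gamma'|_\gamma$ almost everywhere along any Lipschitz curve $\gamma$.
\end{proof}

We can now define the exceptional set:
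\begin{equation}\label{eq:E}
E=\{x\in\Omega:\rho(x,\cdot)\text{ is constant on each connected component of }\bo\}.
\end{equation}

\begin{lem}\label{lem:finite}
The set $E$ is finite.
\end{lem}

\begin{proof}
For each $x\in E$ there is a component $S$ of $\bo$ such that $\rho(x,z)=\rho(x,\bo)$ for all $z\in S$. There are finitely many components, so it is enough to show that $S$ determines $x$.

Put $R=\rho(x,\bo)$ and take $z\in S$. A shortest curve from $z$ to $x$ meets $\bo$ only at $z$. It is therefore a geodesic, and it is normal to $\bo$ by the first variation formula. Since the metric is $C^2$, a geodesic is determined by its position and velocity at one time. Thus this curve is the inward normal geodesic $\gamma_z$, of unit speed, and $x=\gamma_z(R)$.

Let $x'\in E$ correspond to the same $S$, with $R'=\rho(x',\bo)\le R$. Then $x'=\gamma_z(R')$ for all $z\in S$. Suppose that $R'<R$, and take $z\neq z'$ in $S$. Following $\gamma_{z'}$ on $[0,R']$ and $\gamma_z$ on $[R',R]$ gives a curve of length $R$ from $z'$ to $x$, which must be $\gamma_{z'}$. So $\gamma_z=\gamma_{z'}$ on $[R',R]$, hence on $[0,R]$, which is absurd. Therefore $R'=R$ and $x'=x$.
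\end{proof}

\subsection{Interior Points}

The following lemma is the central step of the paper.

\begin{lem}\label{lem:rigidity}
Take $x\in\Omega$ and a subspace $X_0\subseteq X$ of finite codimension. Suppose that there is no $k<0$ for which $\phi\in X_0\mapsto J_xu_k^\phi\in\R^{d+1}$ is onto. Then $x\in E$ and $X_0\neq X$.
\end{lem}

\begin{proof}
\emph{Step 1: a linear relation.} Let $r\le d$ be the largest rank of $\phi\in X_0\mapsto J_xu^\phi_{-s^2}$ for real $s>1$. Choose $f_1,\dots,f_r\in X_0$ and $r$ rows such that the corresponding minor of the matrix with columns $J_xu_{-s^2}^{f_i}$ is not identically zero. Add one more row, and the column $J_xu^\phi_{-s^2}$ with $\phi\in X_0$. The resulting minor of order $r+1$ vanishes for real $s>1$, and so for $\Re s>1$. Expanding it along the last column we get
\begin{equation}\label{eq:relation}
c(s)\cdot J_xu^\phi_{-s^2}=0,\qquad\phi\in X_0,\quad\Re s>1,
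\end{equation}
where $c(s)\in\C^{d+1}$ is holomorphic, independent of $\phi$ and not identically zero, and the product is bilinear. (If $r=0$, take $c$ constant.) By Lemma~\ref{lem:green}(a) and (c), $c$ has polynomial growth. After dividing it by a power of $s$, we may assume that $c(s)=O(|s|^{-m-4})$.

\emph{Step 2: a wave with finite-dimensional flux.} Define
\[
w(t)=\frac1{2\pi i}\int_{\Re s=2}e^{st}\,c(s)\cdot G_s\,ds,\qquad t\in\R.
\]
Since $c(s)\cdot G_s=O(|s|^{-4})$, the function $w$ is $C^2$ in $t$ with values in $L^1(\Omega)$ and in each $H^2(\Omega_\delta)$. Moving the contour to the right shows that $w(t)=0$ for $t\le0$. By Lemma~\ref{lem:green}(b), $w$ solves \eqref{eq:wave} in $\R\times(\Omega\setminus\{x\})$ and vanishes on $\R\times\bo$. The same property shows that $c(s)\cdot G_s\neq0$ when $c(s)\neq0$. By the injectivity of the Fourier transform, $w\not\equiv0$, and so
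\[
t_0=\inf\{t:w(t)\neq0\}\in[0,\infty).
\]
Let $F(t)=a\nabla w(t)\cdot\nu$ be the flux on $\bo$. By \eqref{eq:relation} and Lemma~\ref{lem:green}(c),
\[
F(t)\in U:=\Bigl\{f\in L^2(\bo;\C):\int_{\bo}f\phi\,d\sigma=0\text{ for all }\phi\in X_0\Bigr\}.
\]
As $X$ is dense in $L^2(\bo)$, the dimension of $U$ is at most the codimension of $X_0$.

\emph{Step 3: finite speed of propagation.} We show that
\begin{equation}\label{eq:speed}
w=0\quad\text{in }\{(t,y):t<t_0+\rho(x,y)\}.
\end{equation}
For $\delta>0$ and $t\ge t_0$ put $\chi(t,y)=(\rho(x,y)-\delta-(t-t_0))_+$. This Lipschitz function vanishes near $x$. Almost everywhere in $\{\chi>0\}$ it satisfies $\partial_t\chi=-1$ and $a\nabla\chi\cdot\nabla\chi\le q$. With $e=q|\partial_tw|^2+a\nabla w\cdot\nabla\overline w$, an integration by parts and the Cauchy--Schwarz inequality give, for almost every $t$,
\[
\frac d{dt}\int_\Omega\chi e\,dy=-\int_{\{\chi>0\}}\bigl(e+2\Re(\partial_t\overline w\;a\nabla w\cdot\nabla\chi)\bigr)\,dy\le0.
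\]
Since $w$ and $\partial_tw$ vanish at $t_0$, we obtain $\chi e=0$ for $t\ge t_0$. Letting $\delta\to0$ proves \eqref{eq:speed}.

\emph{Step 4: arrival times.} For a non-empty relatively open $\Gamma\subseteq\bo$, let $t_\Gamma=\inf\{t:F(t)|_\Gamma\neq0\}$, with $\inf\emptyset=\infty$. We claim that
\begin{equation}\label{eq:arrival}
t_\Gamma=t_0+\rho(x,\Gamma).
\end{equation}
The inequality $\ge$ follows from \eqref{eq:speed}. For the converse, take $z\in\Gamma$ and $t_1<t_\Gamma$. Let $B$ be a small ball centred at $z$ with $B\cap\bo\subseteq\Gamma$, and put $O=(\Omega\cup B)\setminus\{x\}$. The Cauchy data of $w$ vanish on $(-\infty,t_1)\times\Gamma$, so its extension by zero solves \eqref{eq:wave} in $(-\infty,t_1)\times O$. The function $T$ of Lemma~\ref{lem:arrival} is continuous and equals $t_1$ in $B\setminus\Ob$. Hence $T(z)=t_1$.

By the definition of $t_0$, there are points $(\tau_n,y_n)\in\supp w$ with $y_n\in\Omega\setminus\{x\}$ and $\tau_n\to t_0$. By \eqref{eq:speed}, $y_n\to x$. Lemma~\ref{lem:arrival} gives
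\[
t_1=T(z)\le T(y_n)+\rho(y_n,z)\le\tau_n+\rho(y_n,z)\longrightarrow t_0+\rho(x,z).
\]
Since $z$ and $t_1$ are arbitrary, \eqref{eq:arrival} follows.

\emph{Step 5: conclusion.} By \eqref{eq:arrival} we have $F\not\equiv0$. Thus $U\neq\{0\}$ and $X_0\neq X$.

The spaces $U_t=\operatorname{span}\{F(t'):t'\le t\}\subseteq U$ increase with $t$, so $t\mapsto\dim U_t$ has finitely many discontinuities. Each $t_\Gamma$ is one of them. Otherwise $U_t$ would be constant near $t_\Gamma$, and $F(t)$ would still vanish on $\Gamma$ for some time after $t_\Gamma$. By \eqref{eq:arrival}, the numbers $\rho(x,\Gamma)$ form a finite set. Shrinking $\Gamma$ to a point, we see that the continuous function $\rho(x,\cdot)$ takes finitely many values on $\bo$. Therefore $x\in E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:control}(a)]
Let $E$ be the set \eqref{eq:E}, which is finite by Lemma~\ref{lem:finite}. The case $N=1$ is Lemma~\ref{lem:rigidity} with $X_0=X$. Suppose that $x\notin E$ and that $k_1,\dots,k_N$ have been found. The kernel $X_0$ of the corresponding map has finite codimension. By Lemma~\ref{lem:rigidity}, there is $k_{N+1}<0$ such that $\phi\mapsto J_xu^\phi_{k_{N+1}}$ maps $X_0$ onto $\R^{d+1}$. The map associated with $k_1,\dots,k_{N+1}$ is then onto.
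\end{proof}

\subsection{Boundary Points}

\begin{proof}[Proof of Proposition~\ref{prop:control}(b)]
The $d$ functionals given by $\phi(x)$ and $\nabla_T\phi(x)$ are linearly independent on $X$. It is thus enough to show that the functionals $\ell_k(\phi)=\partial_\nu u_k^\phi(x)$, $k<0$, span an infinite-dimensional space.

Choose affine coordinates $y$ in which $x=0$, the transformed tensor satisfies $a(0)=I$, and the inner normal at $0$ is $e_d$. For $\tau,\sigma>0$ and large $R$, take
\[
\phi(y)=\cos(R\tau y_1),\qquad k=-R^2\sigma/q(0).
\]
The function $v_R(z)=u_k^\phi(z/R)$ satisfies $|v_R|\le1$ and
\[
-\div\bigl(a(z/R)\nabla v_R\bigr)+\sigma\,\frac{q(z/R)}{q(0)}\,v_R=0\quad\text{in }R\Omega,\qquad v_R=\cos(\tau z_1)\quad\text{on }\partial(R\Omega).
\]
After flattening the boundary, the local $C^{1,\alpha}$ estimates \cite[Corollary 8.36]{GT} are uniform in $R$. Hence subsequences converge as $R\to\infty$, locally in $C^1$ up to the boundary, to a bounded solution of $-\Delta v+\sigma v=0$ in $\{z_d>0\}$ with boundary value $\cos(\tau z_1)$. The only such solution is $\cos(\tau z_1)e^{-\sqrt{\tau^2+\sigma}\,z_d}$. Since $\nabla_T\phi(0)=0$, we conclude that
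\[
R^{-1}\ell_k(\phi)\longrightarrow c_0\sqrt{\tau^2+\sigma},
\]
where $c_0\neq0$ depends only on the change of coordinates.

For any $n$, the functions $\tau\mapsto\sqrt{\tau^2+\sigma}$, $\sigma=1,\dots,n$, are linearly independent, because they have distinct branch points. So the matrix $(\sqrt{\tau_i^2+\sigma})_{i,\sigma}$ is invertible for some $\tau_1,\dots,\tau_n>0$. For large $R$, the corresponding $n$ functionals $\ell_k$ are then independent on the span of the functions $\cos(R\tau_iy_1)$. These functions are limits of polynomials in $C^2(\Ob)$, so the functionals are independent on $X$.
\end{proof}

\section{A Multiple Frequency Construction of Complete Sets}\label{sec:complete}

\subsection{Preliminaries}

The argument of \cite{AC16} stratifies the zero set of $\theta$ in the space variable, which requires analytic coefficients. We stratify it by the order of vanishing in $k$ instead.

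\begin{lem}\label{lem:holder}
Let $V\subseteq\R^n$ be any set, $D\subseteq\C$ be open and connected and $\beta\in(0,1]$. Let $f\colon V\times D\to\C$ be such that each $f(y,\cdot)$ is holomorphic and not identically zero, and
\[
|f(y,k)-f(y',k)|\le C|y-y'|^\beta,\qquad y,y'\in V,
\]
with $C$ locally uniform in $k$. Then for every $N$ the set
\[
\bigl\{(k_1,\dots,k_N)\in D^N:f(y,k_1)=\dots=f(y,k_N)=0\text{ for some }y\in V\bigr\}
\]
has Hausdorff dimension at most $n/\beta$.
\end{lem}

\begin{proof}
By Cauchy's estimates, the functions $f_j=\partial_k^jf$ satisfy H\"older bounds of the same form; in particular they are jointly continuous. Every zero of $f(y,\cdot)$ has finite order, so the zero set of $f$ is covered by the sets $Z_j=\{f_j=0,\ f_{j+1}\neq0\}$, $j\ge0$.

Take $(y_0,k_0)\in Z_j$ and put $b=f_{j+1}(y_0,k_0)$. Choose a neighbourhood $V_0\times D_0$ of this point, with $D_0\Subset D$ a disc, on which $|f_{j+1}-b|\le|b|/2$. If $(y,k)$ and $(y',k')$ lie in $Z_j\cap(V_0\times D_0)$, then
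\[
\tfrac12|b|\,|k-k'|\le|f_j(y,k)-f_j(y,k')|=|f_j(y',k')-f_j(y,k')|\le C|y-y'|^\beta.
\]
So $Z_j$ is locally the graph of a $\beta$-H\"older function defined on a subset of $V$. By the Lindel\"of property, the zero set of $f$ is covered by the graphs of countably many such functions $h_1,h_2,\dots$

The set in the statement is therefore covered by the images of the countably many maps $y\mapsto(h_{i_1}(y),\dots,h_{i_N}(y))$. Each of them is $\beta$-H\"older on a subset of $\R^n$, so its image has dimension at most $n/\beta$.
\end{proof}

We also need a standard case of parametric transversality.

\begin{lem}\label{lem:transversal}
Let $V$ be a $C^1$ submanifold of $\R^d$, and let $H\colon V\times\R^n\to\R^{n'}$ be a $C^1$ map such that each $H(x,\cdot)$ is affine and onto. Let $Z\subseteq\R^{n'}$ be a finite union of submanifolds of codimension greater than $\dim V$. Then $H(V,\zeta)\cap Z=\emptyset$ for almost every $\zeta\in\R^n$.
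\end{lem}

\begin{proof}
Since $H$ is a submersion, $H^{-1}(Z)$ is a finite union of $C^1$ manifolds of dimension less than $n$. Its projection to $\R^n$ is a null set.
\end{proof}

\subsection{Complete Sets: The Number of Frequencies}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
A tuple belongs to $\mathcal B_N(\Omega')$ when $\theta_{k_1},\dots,\theta_{k_N}$ have a common zero in $\overline{\Omega'}$. We distinguish according to the position of this zero.

Cover $\Omega$ by countably many charts $Y$ as in Lemma~\ref{lem:harmonic}. In such a chart we have $\theta_k=(\det DY)^2\,\tilde\theta_k\circ Y$, where $\tilde\theta_k$ is formed from the functions $u_k^i\circ Y^{-1}$ as $\theta_k$ is from the $u_k^i$. For every $\beta<1$, the function $\tilde\theta_k$ is $\beta$-H\"older, locally uniformly in $k$. By \eqref{eq:nontrivial}, Lemma~\ref{lem:holder} applies on the image of $\overline{\Omega'}$ in the chart, with $n=d$ and $D=\C\setminus\Sigma$. Letting $\beta\to1$, we find that the tuples with a common zero in $\overline{\Omega'}\cap\Omega$ form a set of dimension at most $d$.

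Next, cover $\bo$ by finitely many Lipschitz charts. In these, $\theta_k|_{\bo}$ is $\alpha$-H\"older, locally uniformly in $k$. By Lemma~\ref{lem:holder} with $n=d-1$, the tuples with a common zero in $\overline{\Omega'}\cap\bo$ form a set of dimension at most $(d-1)/\alpha$.
\end{proof}

\subsection{Complete Sets: General Coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Phi=(\phi_2,\dots,\phi_{d+1})$. The series \eqref{eq:random} and all their derivatives converge locally uniformly in $x$ and uniformly in $\xi$. Hence $\Phi\in C^2(\Ob;\R^d)$ depends continuously on $\xi$ in the product topology. The entries of $D\Phi-I$ are bounded in $\Ob$ by $\epsilon e^M<1/d$, so
\begin{equation}\label{eq:immersion}
D\Phi\text{ is invertible in }\Ob\text{ for every }\xi.
\end{equation}

Fix $j\in\{2,3\}$. For $k<0$ let $v_k=1$ if $j=2$, and $v_k=u_k^1>0$ if $j=3$. Define
\[
M_k=\begin{bmatrix}\nabla(u_k^2/v_k)&\cdots&\nabla(u_k^{d+1}/v_k)\end{bmatrix}\in C^1(\Ob;\R^{d\times d}).
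\]
Row operations give $\theta^j_k=v_k^{d+1}\det M_k$. To each $x_0\in\Ob$ we attach a manifold $V\ni x_0$ as follows:
\begin{itemize}
\item if $x_0\in\Omega\setminus E$, $V$ is a small open neighbourhood of $x_0$ in $\Omega$;
\item if $x_0\in E$, $V=\{x_0\}$;
\item if $x_0\in\bo$, $V$ is a small open neighbourhood of $x_0$ in $\bo$.
\end{itemize}
Put $N=\dim V+1$ and let $k_1,\dots,k_N<0$ be given by Proposition~\ref{prop:control} at $x_0$. The map in that proposition is already onto on the span of finitely many monomials $x^\mu$, $\mu\in\Lambda$. We take $V$ so small that this remains true at every $x\in V$. We claim that
\begin{equation}\label{eq:claim}
\text{almost surely, }\det M_{k_1},\dots,\det M_{k_N}\text{ have no common zero in }V.
\end{equation}

The set of $\xi$ for which there is a common zero is $\sigma$-compact, and so measurable. By Fubini's theorem, we may freeze the $\xi_{i\mu}$ with $\mu\notin\Lambda$ and prove the claim for Lebesgue almost every value of $\zeta=(\xi_{i\mu})_{i\le d,\,\mu\in\Lambda}$. Each column of $M_k$ is an affine function of $\zeta$, and different columns depend on disjoint groups of variables.

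If $x_0\in\Omega$, let $H(x,\zeta)=(M_{k_1}(x),\dots,M_{k_N}(x))$. By Proposition~\ref{prop:control}(a), $H(x,\cdot)$ is onto $(\R^{d\times d})^N$. The singular matrices, sorted by rank, form a finite union of submanifolds of positive codimension. So the set $Z$ of $N$-tuples of singular matrices is a finite union of submanifolds of codimension at least $N>\dim V$. Lemma~\ref{lem:transversal} gives \eqref{eq:claim}.

If $x_0\in\bo$, choose a $C^1$ tangent frame on $V$. Let $P(x)\in\R^{d\times(d-1)}$ be the matrix of the derivatives of $\Phi$ along this frame, and put
\[
n_l=\bigl(\partial_\nu u^i_{k_l}-\phi_i\,\partial_\nu v_{k_l}\bigr)_{i=2,\dots,d+1}\in\R^d.
\]
Since $v_k=1$ on $\bo$, the matrix $M_{k_l}$ is singular exactly when $\begin{bmatrix}P&n_l\end{bmatrix}$ is. Let $H(x,\zeta)=(P,n_1,\dots,n_N)(x)$, which is onto in $\zeta$ by Proposition~\ref{prop:control}(b). By \eqref{eq:immersion}, at a common zero $H$ takes a value in
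\[
Z=\{(P,n_1,\dots,n_N):\operatorname{rank}P=d-1,\ n_l\in\operatorname{range}P\text{ for all }l\}.
\]
This is a submanifold of codimension $N>\dim V$, and Lemma~\ref{lem:transversal} again gives \eqref{eq:claim}.

Since $E$ is finite, countably many of the sets $V$ cover $\Ob$. Hence, almost surely, for every $x\in\Ob$ neither $k\mapsto\theta^2_k(x)$ nor $k\mapsto\theta^3_k(x)$ vanishes identically. Moreover $\theta_0^1=1$. These three functions are holomorphic in the connected set $\C\setminus\Sigma$, so their product does not vanish identically either. This is \eqref{eq:nontrivial} with $\Omega'=\Omega$, a condition that does not involve $\Kad$.

Finally, (H2) implies (H1) with any exponent in $(0,1)$, and the illuminations are smooth. Theorem~\ref{thm:number} with the exponent $(d-1)/d$ gives $\dim_H\mathcal B_{d+1}(\Omega)\le d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
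Consider the random variable
\[
m(a,q)=\min_{x\in\Ob}\,\max_l\,\min_j|\theta^j_{k_l}(x)|,
\]
with $m(a,q)=0$ if some $k_l$ is an eigenvalue. Fix $\xi$ and the $k_l$. Each operator $L-k_lq\colon W^{2,p}\cap W^{1,p}_0\to L^p$, $p>d$, depends continuously on $(a,q)$, and invertibility is an open condition. So $m$ is lower semicontinuous in $(a,q)$. By Fatou's lemma, the sets
\[
\{(a,q)\in\mathcal A:\mathbb P(m(a,q)>1/n)>1-\eta\},\qquad n\ge1,
\]
are open in $\mathcal A$. They increase with $n$, and they cover $\mathcal A$ by Theorem~\ref{thm:main} and Fubini's theorem. By compactness, one of them equals $\mathcal A$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Failure of $d$ Frequencies}

\begin{proof}[Proof of Proposition~\ref{prop:dfail}]
Let $v(x,k)$ be smooth in $x$, holomorphic in $k$ near $k_0\in\R$, and real for real $k$. We say that $v$ has property (P) at $k_0$ if the map
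\[
x\longmapsto\bigl(\partial_k^mv(x,k_0)\bigr)_{m=0,\dots,d-1}\in\R^d
\]
has a zero at which its differential is invertible. This property is stable under perturbations of $v$ that are small in $C^1_{loc}$, uniformly for $k$ in a complex neighbourhood of $k_0$.

It is enough to find a smooth convex $\Omega$ for which $u_k^1$ has property (P) at some $k_0\in(0,\infty)\setminus\Sigma$. Indeed, let $k_1,\dots,k_d$ be distinct and close to $k_0$. The divided difference of $k\mapsto u^1_k$ at $k_1,\dots,k_{m+1}$ is
\[
\frac1{2\pi i}\oint\frac{u_k^1\,dk}{(k-k_1)\cdots(k-k_{m+1})},
\]
where the integral is over a fixed small circle around $k_0$. It is close in $C^1$ to $\partial_k^mu^1_{k_0}/m!$. Hence the divided differences with $m=0,\dots,d-1$ have a common zero, and there $u^1_{k_1}=\dots=u^1_{k_d}=0$. So a small interval around $k_0$ can be taken as $\Kad$.

We first obtain (P) on the box $Q=\prod_{j=1}^d(0,\pi/\sqrt{1+\eta j})$, for small $\eta>0$. In the variables $z_j=\sqrt{1+\eta j}\,x_j\in(0,\pi)$, the eigenfunctions and eigenvalues are
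\[
\psi_n=\prod_j\sin(n_jz_j),\qquad\lambda_n=\sum_j(1+\eta j)n_j^2,\qquad n_1,\dots,n_d\ge1.
\]
Writing $1=\sum_nb_n\psi_n$, we have
\[
u_k^1=1+k\sum_n\frac{b_n}{\lambda_n-k}\,\psi_n.
\]
The solutions of $|n|^2=d+8$ are $n^1,\dots,n^d$, where $n^j$ has the entry $3$ in position $j$ and $1$ elsewhere. With $k_0=8+\sum_j(1+\eta j)$ we have $\lambda_{n^j}=k_0+8\eta j$ and $b_{n^j}=b:=(4/\pi)^d/3$. For small $\eta$, all other eigenvalues are at distance at least $1/2$ from $k_0$. Therefore, as $\eta\to0$,
\[
\frac{8\eta}{(d+8)b}\,u^1_{k_0+8\eta\kappa}\longrightarrow v(z,\kappa)=\sum_{j=1}^d\frac{\psi_{n^j}(z)}{j-\kappa}
\]
in $L^2((0,\pi)^d)$, uniformly for complex $|\kappa|\le1/2$. By interior estimates, the convergence holds in $C^1_{loc}$.

At $z=(\pi/3,\dots,\pi/3)$ each $\psi_{n^j}$ vanishes, and its gradient is a non-zero multiple of $e_j$. Also, $\partial_\kappa^mv(z,0)=m!\sum_jj^{-m-1}\psi_{n^j}(z)$, and the matrix $(j^{-m-1})_{m,j}$ is invertible by Vandermonde's formula. So $v$ has property (P) at $0$. We can thus fix $\eta$ such that $u^1_k$ has property (P) in $Q$ at $k_0$, which is not an eigenvalue of $Q$.

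Now exhaust $Q$ by an increasing sequence of smooth convex domains $\Omega_i$. Let $S\colon L^2(Q)\to H_0^1(Q)$ be the inverse of $-\Delta$, and let $\Pi_i$ be the projection of $H_0^1(Q)$ onto $H^1_0(\Omega_i)$, orthogonal for the Dirichlet product. The inverse of $-\Delta$ in $\Omega_i$ is $S_i=\Pi_iS$. Since $\Pi_i\to I$ strongly and $S$ is compact, $S_i\to S$ in norm.

It follows that, for large $i$, a fixed complex neighbourhood of $k_0$ contains no eigenvalue of $\Omega_i$. Uniformly in this neighbourhood, the solutions $1+k(I-kS_i)^{-1}S_i1$ in $\Omega_i$ converge to the solution in $Q$, in $L^2$ and hence in $C^1_{loc}$. So $\Omega=\Omega_i$ has the required property for large $i$.
\end{proof}

\subsection{Failure of Fixed Illuminations}

We reparametrize the sphere so that the illuminations have no spherical harmonics of degree one. The idea of making a harmonic extension degenerate by reparametrizing the sphere is due to Laugesen \cite{Lau96}. Illuminations that fail at all frequencies for the Laplacian appear in \cite{A13,A16}.

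\begin{proof}[Proof of Proposition~\ref{prop:nouniversal}]
Let $S=\partial B(0,1)$. By linearity, we may assume that $m\ge1$ and that $1,\phi_1,\dots,\phi_m$ are linearly independent on $S$, provided that we also treat the illumination $1$. Put $\Phi=(\phi_1,\dots,\phi_m)$. There are points $p_0,\dots,p_m\in S$ such that the vectors $b_i=\Phi(p_i)-\Phi(p_0)$, $i=1,\dots,m$, form a basis of $\R^m$. For $\Psi\in L^1(S;\R^m)$ let
\[
\mathcal M(\Psi)=\int_S\Psi(\omega)\otimes\omega\,d\sigma(\omega)\in\R^{m\times d}.
\]
We look for a diffeomorphism $g$ of $S$, isotopic to the identity, with $\mathcal M(\Phi\circ g)=0$.

\emph{Step 1: a step function.} Choose small caps $C_1,\dots,C_m$ such that the $2m$ caps $\pm C_i$ have disjoint closures. Let $\Psi$ be equal to $\Phi(p_i)$ on $C_i\cup(-C_i)$ and to $\Phi(p_0)$ elsewhere. Since $\Psi$ is even, $\mathcal M(\Psi)=0$.

The coordinate functions are linearly independent on $\partial C_i$. So there are smooth vector fields $V_{ij}$ on $S$, vanishing near all the caps other than $C_i$, such that $\int_{\partial C_i}(V_{ij}\cdot n)\,\omega=e_j$. Here $n$ is the outer conormal of $C_i$. For $z\in\R^{m\times d}$, let $h_z$ be the time-one flow of $\sum z_{ij}V_{ij}$. Differentiating the integrals over the moving caps gives
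\[
\mathcal M(\Psi\circ h_z^{-1})=\sum_{i,j}z_{ij}\,b_i\otimes e_j+o(|z|).
\]
The linear part is invertible, so this map has non-zero Brouwer degree on a small ball $\{|z|\le r\}$. If $\tilde\Psi$ is continuous and close to $\Psi$ in $L^1$, then $z\mapsto\mathcal M(\tilde\Psi\circ h_z^{-1})$ is continuous and uniformly close to it on that ball, and so has a zero.

\emph{Step 2: approximation.} We show that one can take $\tilde\Psi=\Phi\circ f$, with $f$ a diffeomorphism isotopic to the identity. Given $\delta>0$, Vitali's covering theorem provides finitely many disjoint closed caps $D_l$, on each of which $\Psi$ is constant, that cover $S$ up to measure $\delta$. Choose distinct points $y_l$ with $|\Phi(y_l)-\Psi|_{D_l}|<\delta$.

Since $S$ is connected and $\dim S\ge2$, there is a diffeomorphism $f_1$, isotopic to the identity, that maps the centre of each $D_l$ to $y_l$. There is another one, $f_2$, supported in slightly larger disjoint caps, that shrinks each $D_l$ into an arbitrarily small neighbourhood of its centre. Thus we can arrange that $f=f_1\circ f_2$ satisfies $|\Phi\circ f-\Psi|<2\delta$ on every $D_l$. Then $\|\Phi\circ f-\Psi\|_{L^1}\le C\delta$. For small $\delta$, Step 1 gives $z$ such that $g=f\circ h_z^{-1}$ satisfies $\mathcal M(\Phi\circ g)=0$.

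\emph{Step 3: the coefficients.} Let $(g_r)_{0\le r\le1}$ be a smooth isotopy with $g_r$ equal to the identity for $r\le1/2$ and $g_1=g$. Then $Y(r\omega)=r\,g_r(\omega)$ is a smooth diffeomorphism of $\Ob$, equal to the identity near $0$. Let $(a,q)$ be the push-forward of $(I,1)$ under $Y$, as in \eqref{eq:push}. The set $\Sigma$ is then the Dirichlet spectrum of $-\Delta$ in the ball.

Take $k\notin\Sigma$ and $\phi\in\{1,\phi_1,\dots,\phi_m\}$. The function $v=u_k^\phi\circ Y$ solves $\Delta v+kv=0$, and its boundary value $\phi\circ g$ is orthogonal to $\omega_1,\dots,\omega_d$. The component of $v$ along the spherical harmonics of degree one solves the same equation with zero boundary value, so it vanishes. Thus $\int_Sv(r\omega)\,\omega\,d\sigma=0$ for all $r$. Dividing by $r$ and letting $r\to0$, we obtain $\nabla u_k^\phi(0)=\nabla v(0)=0$.
\end{proof}

\end{document}
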